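\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^N}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dv}{div}

\title[Parabolic Chang--Yang theorem]{A parabolic Chang--Yang theorem: the sharp dichotomy for the Keller--Segel flow on $\mathbb S^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq2$ and $\frac12\leq\alpha<1$. We prove that a solution of
\begin{equation*}
\partial_t\rho=\Delta\rho-N\dv(\rho\nabla u),\qquad \alpha P_Nu=(N-1)!(\rho-1)\qquad\text{on }\SN
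\end{equation*}
exists for all time if and only if its center of mass is the origin, and that it then converges exponentially to the uniform density. No symmetry, smallness or energy condition is imposed, and the value $\frac12$ is optimal. For $N=2$ this is the Keller--Segel system with mass in $(8\pi,16\pi]$. At $\alpha=\frac12$ we show that pairs of antipodal point masses repel the flow, and we find the sharp relaxation time. For $\alpha>\frac12$ we classify all ancient solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The flow associated with Beckner's inequality}

Fix $N\geq2$ and $0<\alpha\leq1$. Let $dw$ be the uniform probability measure on $\SN$, and let $P_N$ be the operator which acts as $\Gamma(k+N)/\Gamma(k)$ on the space $\mathcal H_k$ of spherical harmonics of degree $k$. Beckner's functional is
\begin{equation*}
J_{\alpha,N}(u)=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw,
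\end{equation*}
and its Euler--Lagrange equation is
\begin{equation}\label{elliptic}
\alpha P_Nu=(N-1)!\left(\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw}-1\right).
\end{equation}
For a probability measure $\mu$ on $\SN$ we put $b(\mu)=\int\xi\,d\mu(\xi)$, and we call $\mu$ \emph{centered} if $b(\mu)=0$. A density $\rho$ is identified with the measure $\rho\,dw$.

Beckner \cite{Beckner} showed that $J_{1,N}\geq0$. When the normalized density $e^{Nu}$ is centered, $J_{\alpha,N}$ stays bounded below for $\alpha>\frac12$ \cite{Aubin,CY95,WX}. The conjecture of Chang and Yang \cite{CY87}, and its extension to higher dimensions, asked whether the lower bound is zero. Gui and Moradifam settled it for $N=2$, and Gui, Li, Wei and Ye for $N\geq3$.

\begin{othertheorem}[\cite{GM,GLWY}]\label{thmA}
If $\alpha\geq\frac12$ and $\int\xi e^{Nu}dw=0$, then $J_{\alpha,N}(u)\geq0$.
\end{othertheorem}

The argument of \cite{GLWY} classifies the stable critical points. The classification of all critical points is due to Gui and Moradifam for $N=2$, and to Gui, Hu, Li, Wei, Xie and Ye for $N\geq3$.

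\begin{othertheorem}[\cite{GM,GHLWXY}]\label{thmB}
If $\frac12\leq\alpha<1$, every smooth solution of \eqref{elliptic} is constant.
\end{othertheorem}

These theorems describe the equilibria of an evolution equation for probability densities, namely
\begin{equation}\label{flow}
\partial_t\rho=\Delta\rho-N\dv(\rho\nabla u),\qquad\alpha P_Nu=(N-1)!(\rho-1)\qquad\text{on }\SN.
\end{equation}
It is the Wasserstein gradient flow of the free energy dual to $J_{\alpha,N}$,
\begin{equation*}
\mathcal F(\rho)=\int_{\SN}\rho\log\rho\,dw-\frac N2\int_{\SN}(\rho-1)u\,dw.
\end{equation*}
If $N=2$, the functions $n=2\rho/\alpha$ and $c=2u$ satisfy
\begin{equation*}
\partial_tn=\Delta n-\dv(n\nabla c),\qquad-\Delta c=n-\bar n.
\end{equation*}
This is the Keller--Segel system in the form of J\"ager and Luckhaus \cite{JL}, with total mass $8\pi/\alpha$. For $N\geq3$, \eqref{flow} is the spherical version of the logarithmic model of \cite{CPS}.

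In the plane, solutions with finite second moment are global below the mass $8\pi$ and blow up above it \cite{BDP}. At the mass $8\pi$ they are global but concentrate as $t\to\infty$ \cite{BCM,DDDMW}. Masses up to $16\pi$ have been reached by modifying the equation. He and Tadmor \cite{HT} add a strong ambient flow and treat symmetric data. The work closest to ours is that of Ghosh, Karmakar, Sinha and Verma \cite{GKSV}. They add to the planar system a Lagrange multiplier which enforces the centering condition, and they use the dual form of Theorem \ref{thmA} to construct global weak solutions for masses strictly below $16\pi$.

We show that on the sphere no modification is needed, and that the center of mass alone decides the fate of every solution, in every dimension and up to the endpoint. Set
\begin{equation*}
\kappa=N\Big(\frac1\alpha-1\Big),\qquad\omega=2\Big(N+1-\frac1\alpha\Big).
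\end{equation*}
These are the growth rate on $\mathcal H_1$ and the decay rate on $\mathcal H_2$ of the linearization of \eqref{flow} at $\rho=1$.

\begin{theorem}\label{main}
Let $N\geq2$ and $\frac12\leq\alpha<1$. Let $\rho_0$ be a continuous probability density, and let $\rho$ be the solution of \eqref{flow} on its maximal interval $[0,T)$.
\begin{enumerate}
\item[(i)] If $b(\rho_0)=0$, then $T=\infty$ and, for every $k\geq 0$,
\begin{equation*}
\|\rho(t)-1\|_{C^k}\leq Ce^{-\omega t},\qquad t\geq1.
\end{equation*}
If $\alpha>\frac12$, the constant $C$ depends only on $N$, $\alpha$ and $k$.
\item[(ii)] If $b(\rho_0)\neq0$, then $T<\infty$ and
\begin{equation*}
2\alpha-1\leq|b(\rho_0)|\,e^{\kappa T}\leq1.
\end{equation*}
As $t\uparrow T$, $\rho(t)$ converges weakly to a measure which has an atom of mass at least $\alpha$.
\end{enumerate}
\end{theorem}

The range of $\alpha$ cannot be enlarged. For $\alpha<\frac12$ there are centered solutions which blow up (Proposition \ref{optimal}), and for $\alpha=1$ every solution is global (Remark \ref{alphaone}).

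At $\alpha=\frac12$ the free energy gives no compactness, since it stays bounded along suitable densities converging to an \emph{antipodal pair} $\frac12(\delta_v+\delta_{-v})$. Theorems \ref{thmA} and \ref{thmB} therefore leave room for concentration in infinite time, which is what occurs at the critical mass in the plane. To measure the distance from the antipodal pairs, put
\begin{equation*}
\ell(\mu)=\min_{v\in\SN}\int_{\SN}\big(1-(v\cdot\xi)^2\big)d\mu(\xi).
\end{equation*}
Thus $1-\ell$ is the largest eigenvalue of the second moment matrix of $\mu$. A centered measure has $\ell=0$ exactly when it is an antipodal pair. This one number determines the relaxation time.

\begin{theorem}\label{endpoint}
Let $\alpha=\frac12$, let $\rho_0$ be centered, and set $T_*=\frac1N\log\frac1{\ell(\rho_0)}$. If $N\geq3$, then
\begin{align}
\ell(\rho(t))&\leq Ce^{N(t-T_*)},&&t\geq0,\label{before}\\
\|\rho(t)-1\|_{C^k}&\leq Ce^{-\omega(t-T_*)},&&t\geq T_*+1,\label{after}
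\end{align}
where $C$ depends only on $N$ and $k$. If $N=2$, then \eqref{before} holds, and for every $\epsilon>0$ so does \eqref{after} with $(1+\epsilon)T_*$ in place of $T_*$ and $C=C(k,\epsilon)$.
\end{theorem}

For $N\geq3$, the passage from an antipodal pair to the uniform state thus takes place in a window of bounded length around $T_*$, whatever the shape of $\rho_0$.

A solution is called \emph{ancient} if it is defined on an interval $(-\infty,T)$, which we always take maximal. The next result is the parabolic counterpart of Theorem \ref{thmB}. In contrast with the elliptic statement, it changes at the endpoint.

\begin{theorem}\label{ancient}
Let $N\geq2$.
\begin{enumerate}
\item[(i)] If $\frac12<\alpha<1$, then \eqref{flow} has exactly one nonconstant ancient solution, up to rotations and time translations. It is axially symmetric, tends to $1$ as $t\to-\infty$, and blows up in finite time.
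\item[(ii)] If $\alpha=\frac12$, there is a solution defined for all $t\in\R$ which tends weakly to an antipodal pair as $t\to-\infty$ and to $1$ as $t\to\infty$. Every nonconstant solution defined for all $t\in\R$ is centered and satisfies $\ell(\rho(t))\to0$ as $t\to-\infty$.
\end{enumerate}
\end{theorem}

The proofs rest on two estimates, neither of which uses the free energy. Let $D(v,\delta)=\{\xi\in\SN:1-v\cdot\xi<\delta\}$ for $0<\delta<1$. We say that a solution is \emph{$(\theta,\delta)$-spread} on a time interval $I$ if
\begin{equation*}
\int_{D(v,\delta)}\rho(t)\,dw\leq\theta\qquad\text{for all }v\in\SN,\ t\in I.
\end{equation*}
The first estimate is a regularity criterion.

\begin{theorem}\label{regularity}
Let $0<\theta<\alpha\leq1$ and $\tau>0$. If a smooth solution of \eqref{flow} is $(\theta,\delta)$-spread on $[t_1-\tau,t_1]$, then
$\|\rho(t_1)\|_{C^k}\leq C(N,\alpha,\theta,\delta,\tau,k)$ for every $k$.
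\end{theorem}

The second one excludes concentration at the endpoint.

\begin{theorem}\label{repulsion}
Let $\alpha=\frac12$. Put $\nu=N$ if $N\geq3$, and let $\nu\in(0,2)$ be arbitrary if $N=2$. There are $c=c(N,\nu)>0$ and $C=C(N)$ such that every centered solution satisfies
\begin{equation*}
c\min\{1,e^{\nu t}\ell(\rho_0)\}\leq\ell(\rho(t))\leq Ce^{Nt}\ell(\rho_0),\qquad0\leq t<T.
\end{equation*}
\end{theorem}

Both come from the identity in Lemma \ref{moment}. Its stationary form is \cite[Lemma 2.3]{GHLWXY}, which extends the second moment identity of \cite{GLWY}. The use of convex test functions in this identity also goes back to \cite{GHLWXY}. In two dimensions, regularity below the local mass $8\pi$ is classical; see Senba and Suzuki \cite{SS} and Bedrossian and Masmoudi \cite{BM}. Our proof of Theorem \ref{regularity} uses a backward Gaussian, in the spirit of the monotonicity formula of D.~Wei \cite{Wei}. The main new device is the test function behind Theorem \ref{repulsion}. For $N\geq3$ its moment $L$, minimized over all axes, satisfies $L'=NL+O(L^{3/2})$ along every centered solution.

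\begin{remark}
Theorem \ref{main} implies Theorem \ref{thmB}, because stationary solutions are global. It also gives $\mathcal F\geq0$ on centered densities, and hence Theorem \ref{thmA}, since completing a square shows that
$\frac{N}{(N-1)!}J_{\alpha,N}(h)\geq\mathcal F\big(e^{Nh}/\int e^{Nh}dw\big)$.
This is not a new proof of those results: we use Theorem \ref{thmB} to identify the limit of the flow. Nor do we address the sharp inequalities under the higher order moment conditions of Chang and Hang \cite{CH}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the local theory and the integral identities. Theorem \ref{regularity} is proved in Section \ref{sec:conc}, and Theorem \ref{repulsion} in Section \ref{sec:pairs}. Section \ref{sec:proof} combines them to prove Theorems \ref{main}--\ref{ancient}. Appendix \ref{sec:opt} treats $\alpha<\frac12$.

\section{Preliminaries}\label{sec:prelim}

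Throughout, $d\mu_t=\rho(t)\,dw$, and we drop the subscript when the time is fixed. Integrals without a domain are over $\SN$ or $\SN\times\SN$.

\subsection{Existence and regularity of solutions}
Let
\begin{equation*}
\K f(\xi)=-\int\log(1-\xi\cdot\eta)f(\eta)\,dw(\eta).
\end{equation*}
The Funk--Hecke formula shows that $\K$ acts on $\mathcal H_k$, $k\geq1$, as $(N-1)!\,\Gamma(k)/\Gamma(k+N)$. The computation is in \cite[Lemma 3.2]{GLWY} and is valid for $N=2$ as well. Hence in \eqref{flow} we have $u=\frac1\alpha\K\rho$ up to a constant, and
\begin{equation}\label{gradient}
\nabla u(\xi)=\frac1\alpha\int\frac{\eta-(\xi\cdot\eta)\xi}{1-\xi\cdot\eta}\,d\mu(\eta),\qquad
|\nabla u(\xi)|\leq\frac2\alpha\int\frac{d\mu(\eta)}{|\xi-\eta|}.
\end{equation}
As $N\geq2$, the same bound on the kernel gives $\|\nabla\K f\|_p\leq C\|f\|_p$ for $1\leq p\leq\infty$.

\begin{lemma}\label{local}
\begin{enumerate}
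\item[(i)] Every continuous probability density is the initial value of a unique maximal solution of \eqref{flow}, continuous on $[0,T)\times\SN$. For $t>0$ it is a smooth positive probability density. If $T<\infty$, then $\|\rho(t)\|_\infty\to\infty$ as $t\uparrow T$.
\item[(ii)] If $|\nabla u|\leq B$ on $[t_1-\tau,t_1]\times\SN$, then $\|\rho(t_1)\|_{C^k}\leq C(N,\alpha,B,\tau,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The argument is standard. We use Duhamel's formula
\begin{equation*}
\rho(t)=e^{(t-t_0)\Delta}\rho(t_0)-N\int_{t_0}^te^{(t-t')\Delta}\dv(\rho\nabla u)(t')\,dt'
\end{equation*}
and the heat kernel bounds
\begin{equation*}
\|e^{t\Delta}f\|_q\leq Ct^{-\frac N2(\frac1p-\frac1q)}\|f\|_p,\qquad
\|e^{t\Delta}\dv F\|_q\leq Ct^{-\frac12-\frac N2(\frac1p-\frac1q)}\|F\|_p,
\end{equation*}
valid for $p\leq q$ and $0<t\leq1$. With $p=q=\infty$, a contraction argument gives a unique solution for a time depending only on $\|\rho_0\|_\infty$. This yields the blow-up criterion.

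For (ii), start from $\|\rho\|_1=1$ and apply the bounds $2N$ times with $\frac1p-\frac1q=\frac1{2N}$, shortening the time interval at each step. This bounds $\rho$ in $L^\infty$. If $\rho$ is bounded in the algebra $L^\infty\cap H^j$, then so are $\nabla u$ and $\rho\nabla u$, and Duhamel's formula bounds $\rho$ in $H^{j+1/2}$ on a shorter interval. Iterating proves (ii), and also smoothness for $t>0$. Conservation of mass is clear, and positivity follows from the maximum principle.
\end{proof}

\subsection{Integral identities}
Given $v\in\SN$, we write
\begin{equation*}
x=v\cdot\xi,\qquad y=v\cdot\eta,\qquad s=\xi\cdot\eta.
\end{equation*}
Note that $(x-y)^2\leq|\xi-\eta|^2=2(1-s)$.

\begin{lemma}\label{moment}
For every $\psi\in C^2([-1,1])$, a smooth solution of \eqref{flow} satisfies
\begin{equation}\label{eq:moment}
\begin{aligned}
\frac d{dt}\int\psi(x)\,d\mu={}&\int\big((1-x^2)\psi''(x)+\kappa x\psi'(x)\big)d\mu\\
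&-\frac N{2\alpha}\iint\frac{(x-y)(\psi'(x)-\psi'(y))}{1-s}\,d\mu(\xi)d\mu(\eta).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\int\big(\Delta(\psi(x))+N\psi'(x)\nabla x\cdot\nabla u\big)d\mu$. Here $\Delta(\psi(x))=(1-x^2)\psi''-Nx\psi'$, and by \eqref{gradient}
\begin{equation*}
\alpha\,\nabla x\cdot\nabla u=\int\frac{y-xs}{1-s}\,d\mu(\eta)=x-\int\frac{x-y}{1-s}\,d\mu(\eta).
\end{equation*}
The resulting double integral converges absolutely. Symmetrizing it in $\xi$ and $\eta$ gives \eqref{eq:moment}.
\end{proof}

The choice $\psi(x)=x$ gives a closed equation for the center of mass:
\begin{equation}\label{center}
b(\mu_t)=e^{\kappa(t-t_0)}b(\mu_{t_0}).
\end{equation}
In particular, centered solutions stay centered. The kernel in \eqref{eq:moment} is bounded by $2\|\psi''\|_\infty$, and the powers $(v\cdot\xi)^j$ span all polynomials. Therefore
\begin{equation}\label{lip}
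\Big|\frac d{dt}\int p\,d\mu\Big|\leq C(N,\alpha,p)\qquad\text{for every polynomial }p.
\end{equation}

Finally, $1+x>2-\delta$ on $D(v,\delta)$. Integrating $1+x$ and $(1+x)^2$, we obtain
\begin{align}
\mu(D(v,\delta))&\leq\frac{1+|b(\mu)|}{2-\delta}&&\text{for every }\mu,\label{cap1}\\
\mu(D(v,\delta))&\leq\frac{2-\ell(\mu)}{(2-\delta)^2}&&\text{for centered }\mu.\label{cap2}
\end{align}

\section{Concentration estimates}\label{sec:conc}

In this section we prove Theorem \ref{regularity}. The first step turns a mass bound at one scale into a power decay at all smaller scales.

\begin{lemma}\label{decay}
Let $0<\theta<\alpha\leq1$ and $0<\beta<N(1-\theta/\alpha)$. If a smooth solution is $(\theta,\delta)$-spread on $[t_1-\tau,t_1]$, then
\begin{equation*}
\mu_{t_1}(D(v,\epsilon))\leq C\epsilon^{\beta/2}\qquad\text{for all }v\in\SN,\ 0<\epsilon<1,
\end{equation*}
where $C=C(N,\alpha,\theta,\delta,\beta,\tau)$.
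\end{lemma}

\begin{proof}
Let $0<\sigma<\delta$. Let $\psi$ satisfy $\psi',\psi''\geq0$, and put
\begin{equation*}
E=\sup_{-1\leq x\leq1-\sigma}(\psi'+\psi'').
\end{equation*}
The kernel in \eqref{eq:moment} is then nonnegative. Suppose that $\xi\in D(v,\sigma)$ and $\eta\notin D(v,\delta)$. Since $|s-y|\leq|\xi-v|\leq\sqrt{2\sigma}$,
\begin{equation*}
\frac{x-y}{1-s}\geq\frac{(1-y)-\sigma}{(1-y)+\sqrt{2\sigma}}\geq q_\sigma:=\frac{\delta-\sigma}{\delta+\sqrt{2\sigma}}.
\end{equation*}
We keep only these pairs and the symmetric ones. The complement of $D(v,\delta)$ has mass at least $1-\theta$, so
\begin{equation*}
\iint\frac{(x-y)(\psi'(x)-\psi'(y))}{1-s}\,d\mu\,d\mu\geq2q_\sigma(1-\theta)\int_{D(v,\sigma)}\psi'\,d\mu-2E.
\end{equation*}
On $D(v,\sigma)$, the total coefficient of $\psi'$ in \eqref{eq:moment} is therefore at most $\kappa-\frac N\alpha q_\sigma(1-\theta)$. As $\sigma\to0$ this tends to $-N(1-\theta/\alpha)$. Fix $\sigma$ so that it is at most $-\beta$. Using $1-x^2\leq2(1-x)$, we find
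\begin{equation}\label{linear}
\frac d{dt}\int\psi\,d\mu\leq\int\big(2(1-x)\psi''-\beta\psi'\big)d\mu+CE.
\end{equation}

This inequality is linear in $\mu$, and the adjoint equation has an explicit solution. Put
\begin{equation*}
\psi(t,x)=\lambda^{-\beta/2}e^{-(1-x)/\lambda},\qquad\lambda=\epsilon+2(t_1-t).
\end{equation*}
Then $\psi'=\psi/\lambda$, $\psi''=\psi/\lambda^2$ and
\begin{equation*}
\partial_t\psi+2(1-x)\psi''-\beta\psi'=0.
\end{equation*}
Moreover $E\leq\lambda^{-\beta/2}(\lambda^{-1}+\lambda^{-2})e^{-\sigma/\lambda}$, which is bounded for $\lambda>0$. Integrating \eqref{linear} over $[t_1-\tau,t_1]$ gives
\begin{equation*}
\epsilon^{-\beta/2}\int e^{-(1-x)/\epsilon}\,d\mu_{t_1}\leq(2\tau)^{-\beta/2}+C\tau.
\end{equation*}
The integrand is at least $e^{-1}$ on $D(v,\epsilon)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
Apply Lemma \ref{decay} with $\beta=\frac N2(1-\theta/\alpha)$ on intervals of length $\tau/3$. It gives $\delta'>0$, depending only on $N,\alpha,\theta,\delta,\tau$, such that the solution is $(\alpha/5,\delta')$-spread on $[t_1-2\tau/3,t_1]$.

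Since $\frac45N>\frac32$, we may apply the lemma again with $\beta=\frac32$. For $t\in[t_1-\tau/3,t_1]$ we obtain
\begin{equation*}
\mu_t(\{\eta:|\eta-\xi|<r\})\leq Cr^{3/2}\qquad\text{for all }\xi\in\SN,\ r>0.
\end{equation*}
Summing over dyadic annuli in \eqref{gradient} gives $|\nabla u|\leq C$ on this time interval. Lemma \ref{local}(ii) completes the proof.
\end{proof}

\begin{remark}\label{alphaone}
By Theorem \ref{regularity} and Lemma \ref{local}(i), a solution cannot blow up while it is $(\theta,\delta)$-spread with fixed $\theta<\alpha$ and $\delta>0$. If $\alpha=1$, then $|b(\mu_t)|=|b(\rho_0)|<1$ by \eqref{center}. Hence \eqref{cap1} shows that every solution is global and bounded.
\end{remark}

\section{Instability of antipodal pairs}\label{sec:pairs}

In this section we prove Theorem \ref{repulsion}.

\subsection{Expansion of the interaction kernel}
We call $\varphi\in C^1([-1,1])$ \emph{admissible} if it is odd, concave on $[0,1]$, and satisfies
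\begin{equation*}
\varphi(1)=1,\qquad0\leq\varphi'(x)\leq C_0\sqrt{1-x^2}
\end{equation*}
for some $C_0$. In this case $x\leq\varphi(x)\leq1$ on $[0,1]$. Given $v\in\SN$, write
\begin{equation*}
\xi^\perp=\xi-xv,\quad\eta^\perp=\eta-yv,\quad r=|\xi^\perp|,\quad\tilde r=|\eta^\perp|,\quad q=\xi^\perp\cdot\eta^\perp=s-xy,
\end{equation*}
and, for $\xi\neq\eta$,
\begin{equation*}
W(\xi,\eta)=\frac{(x-y)(\varphi(x)-\varphi(y))}{1-s},\qquad\Pi=1-\varphi(x)\varphi(y).
\end{equation*}

\begin{lemma}\label{kernel}
If $\varphi$ is admissible, there is $C=C(C_0)$ such that
\begin{equation*}
\Big|W-\Pi\Big(1+\frac q2\Big)\Big|\leq Cr\tilde r(r+\tilde r).
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are unchanged if we swap $\xi$ and $\eta$, or replace $v$ by $-v$. So we may assume that $r\leq\tilde r$ and $x\geq0$, and we must show that the left side is $O(r\tilde r^2)$. Since $0\leq W\leq2C_0$, we may also assume that $r\leq\frac14$. We use the identities
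\begin{align}
\frac{x-y}{1-s}&=1+\frac{q-(1-x)(1+y)}{1-s},\label{id1}\\
\varphi(x)-\varphi(y)&=\Pi-(1-\varphi(x))(1+\varphi(y)),\label{id2}
\end{align}
together with $|q|\leq r\tilde r$, $1-x\leq r^2$ and $1-\varphi(x)\leq C_0r^3$.

\emph{Case 1: $y\leq0$.} Here $1-s\geq1-|q|\geq\frac34$, $1+y\leq\tilde r^2$ and $1+\varphi(y)\leq C_0\tilde r^3$. Also
\begin{equation*}
1+s=\tfrac12|\xi+\eta|^2\leq|\xi-v|^2+|\eta+v|^2\leq4\tilde r^2,
\end{equation*}
so $\frac1{1-s}=\frac12+O(\tilde r^2)$. Thus \eqref{id1} equals $1+\frac q2+O(r\tilde r^3)$, and \eqref{id2} equals $\Pi+O(r^3\tilde r^3)$. Multiplying them gives the claim.

In the remaining cases $0\leq y\leq x$. Then $\Pi$ and $\varphi(x)-\varphi(y)$ are $O(\tilde r^3)$, and $\Pi q=O(r\tilde r^4)$. It suffices to estimate $W-\Pi$.

\emph{Case 2: $y\geq0$ and $\tilde r\geq2r$.} Now $1-s\geq\frac12(\tilde r-r)^2\geq\tilde r^2/8$, so \eqref{id1} equals $1+O(r/\tilde r)$. By \eqref{id2},
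\begin{equation*}
W=\varphi(x)-\varphi(y)+O(r\tilde r^2)=\Pi+O(r\tilde r^2).
\end{equation*}

\emph{Case 3: $y\geq0$ and $\tilde r\leq2r$.} Since $\tilde r\leq\frac12$, we have $x+y\geq1$, and hence
\begin{equation*}
x-y\leq x^2-y^2=\tilde r^2-r^2\leq2\tilde r|\xi-\eta|.
\end{equation*}
Moreover $\varphi(x)-\varphi(y)\leq C_0\tilde r(x-y)$. Therefore $W\leq8C_0\tilde r^3$, and both $W$ and $\Pi$ are $O(\tilde r^3)=O(r\tilde r^2)$.
\end{proof}

\subsection{A differential inequality}
For an admissible $\varphi$, define
\begin{equation*}
\psi(x)=\int_x^1\varphi(z)\,dz,\qquad L(t)=\min_{v\in\SN}\int\psi(v\cdot\xi)\,d\mu_t(\xi).
\end{equation*}
The function $\psi$ is even, and $\frac12(1-x^2)\leq\psi(x)\leq1-x^2$. Consequently
\begin{equation}\label{compare}
0<\tfrac12\ell(\mu_t)\leq L(t)\leq\ell(\mu_t)\leq1.
\end{equation}

\begin{lemma}\label{ode}
Let $0<\alpha\leq1$ and let $\rho$ be a centered solution. Then $L$ is Lipschitz. For almost every $t$, and for any $v$ which attains the minimum at that time,
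\begin{equation}\label{eq:ode}
L'=N\Big(1-\frac1{2\alpha}\Big)+\int\big(\kappa(1-x\varphi)-(1-x^2)\varphi'\big)d\mu+O(L^{3/2}).
\end{equation}
The implied constant depends only on $N$, $\alpha$ and $C_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{moment}, the functions $t\mapsto\int\psi(v\cdot\xi)d\mu_t$ are Lipschitz uniformly in $v$. So $L$ is Lipschitz. At a time where $L$ is differentiable, it touches from below the function attached to a minimizing $v$, and the two derivatives agree. Since $\psi'=-\varphi$, this gives
\begin{equation}\label{Lprime}
L'=-\int\big((1-x^2)\varphi'+\kappa x\varphi\big)d\mu+\frac N{2\alpha}\iint W\,d\mu\,d\mu.
\end{equation}

Centering gives $\int x\,d\mu=0$ and $\int\xi^\perp d\mu=0$. The minimality of $v$ gives $\int\varphi(x)\xi^\perp d\mu=0$. Hence
\begin{equation*}
\iint\Pi\,q\,d\mu\,d\mu=\Big|\int\xi^\perp d\mu\Big|^2-\Big|\int\varphi(x)\xi^\perp d\mu\Big|^2=0.
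\end{equation*}
Next, $\int r^2d\mu\leq2L$ and $|\varphi(x)-x|\leq r^2$. Therefore
\begin{equation*}
\iint\Pi\,d\mu\,d\mu=1-\Big(\int(\varphi(x)-x)\,d\mu\Big)^2=1+O(L^2),
\end{equation*}
and, by the Cauchy--Schwarz inequality,
\begin{equation*}
\iint r\tilde r(r+\tilde r)\,d\mu\,d\mu=2\int r^2d\mu\int r\,d\mu\leq2(2L)^{3/2}.
\end{equation*}
Lemma \ref{kernel} now shows that $\iint W\,d\mu\,d\mu=1+O(L^{3/2})$. We insert this in \eqref{Lprime} and use $\frac N{2\alpha}-\kappa=N(1-\frac1{2\alpha})$.
\end{proof}

At $\alpha=\frac12$ the constant term in \eqref{eq:ode} vanishes. We choose $\varphi$ so that the next term is a multiple of $L$, exactly for $N\geq3$ and approximately for $N=2$.

\begin{proof}[Proof of Theorem \ref{repulsion}]
Now $\kappa=N$, and the integrand in \eqref{eq:ode} is the even function
\begin{equation*}
A(x)=N(1-x\varphi)-(1-x^2)\varphi'.
\end{equation*}
Let $\varphi$ be the odd function with
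\begin{equation*}
\varphi'(x)=a\,\chi(x)(1-x^2)^{\frac N2-1},
\end{equation*}
where $\chi$ is even and the constant $a$ is fixed by $\varphi(1)=1$. Then $A-N\psi$ vanishes at $x=1$, and on $(-1,1)$
\begin{equation}\label{Aprime}
(A-N\psi)'=-(1-x^2)\varphi''-(N-2)x\varphi'=-a\chi'(x)(1-x^2)^{N/2}.
\end{equation}

If $N\geq3$, take $\chi\equiv1$. Then $\varphi$ is admissible and $A=N\psi$.

If $N=2$, we need $\varphi'$ to vanish at $\pm1$. Let $\chi_0$ be smooth, even and nonincreasing on $[0,\infty)$, with $\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[3,\infty)$ and $|\chi_0'|\leq1$. Put $\epsilon=(2-\nu)/4$ and
\begin{equation*}
\chi(x)=\chi_0(\epsilon\operatorname{artanh}x).
\end{equation*}
Then $\varphi$ is admissible and $(1-x^2)|\chi'|\leq\epsilon$. Since $\chi=1$ on $[0,\frac12]$, we have $a\leq2$. Integrating \eqref{Aprime} from $x\in[0,1]$ to $1$ gives
\begin{equation*}
0\leq2\psi-A\leq2\epsilon(1-x)\leq4\epsilon\psi.
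\end{equation*}

In all dimensions we thus have $\nu\psi\leq A\leq N\psi$. By Lemma \ref{ode},
\begin{equation*}
\nu L-C_1L^{3/2}\leq L'\leq NL+C_1L^{3/2}
\end{equation*}
almost everywhere, with $C_1=C_1(N,\nu)$. For $Y=L^{-1/2}$ this reads
\begin{equation*}
-\tfrac N2Y-\tfrac12C_1\leq Y'\leq-\tfrac\nu2Y+\tfrac12C_1,
\end{equation*}
and so
\begin{equation*}
e^{-Nt/2}Y(0)-\frac{C_1}N\leq Y(t)\leq e^{-\nu t/2}Y(0)+\frac{C_1}\nu.
\end{equation*}
The right inequality gives $L(t)\geq c\min\{1,e^{\nu t}L(0)\}$. Since $Y\geq1$, the left one gives $L(t)\leq(1+C_1/N)^2e^{Nt}L(0)$. When $N=2$, we use $\nu=1$ for this upper bound. The theorem follows from \eqref{compare}.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{ancient}}\label{sec:proof}

We first show that centered solutions which stay spread relax at a uniform rate.

\begin{proposition}\label{relax}
Let $\frac12\leq\alpha<1$ and $0<\theta<\alpha$. If a centered solution is $(\theta,\delta)$-spread on $[t_0,\infty)$, then
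\begin{equation*}
\|\rho(t)-1\|_{C^k}\leq C(N,\alpha,\theta,\delta,k)\,e^{-\omega(t-t_0)},\qquad t\geq t_0+1.
\end{equation*}
\end{proposition}

\begin{proof}
We may take $t_0=0$. All constants below are independent of the solution. Theorem \ref{regularity} gives $\|\rho(t)\|_{C^j}\leq C_j$ for all $j$ and all $t\geq1$. The set $\mathcal C$ of centered probability densities which obey these bounds is compact in $C^\infty(\SN)$. Put $f=\rho-1$.

\emph{Step 1. For every $\epsilon>0$ there is $T_\epsilon$ such that $\|f(t_1)\|_2\leq\epsilon$ for some $t_1\in[1,T_\epsilon]$.}
By \eqref{flow} and the Cauchy--Schwarz inequality,
\begin{equation*}
\frac d{dt}\mathcal F(\rho)=-\int\frac{|\nabla\rho-N\rho\nabla u|^2}{\rho}\,dw\leq-I(\rho),\qquad I(\rho):=\|\nabla\rho-N\rho\nabla u\|_1^2.
\end{equation*}
Both $\mathcal F$ and $I$ are continuous on $\mathcal C$. If $I(\rho)=0$, then $\rho e^{-Nu}$ is constant. In that case $u$ solves \eqref{elliptic}, and $\rho=1$ by Theorem \ref{thmB}. So $I$ has a positive lower bound on the compact set $\mathcal C\cap\{\|\rho-1\|_2\geq\epsilon\}$. Since $\mathcal F$ is bounded on $\mathcal C$, the solution can spend only a bounded time in this set.

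\emph{Step 2. Decay in $L^2$.}
The function $f$ is orthogonal to $\mathcal H_0\oplus\mathcal H_1$ and solves
\begin{equation}\label{feq}
\partial_tf=\Delta f-\frac N\alpha\dv(\rho\nabla\K f).
\end{equation}
On $\mathcal H_k$ with $k\geq2$, the eigenvalue of $N\K$ is at most $\frac1{N+1}$, and that of $-\Delta$ is at least $2(N+1)$. Hence
\begin{equation}\label{energy}
\begin{aligned}
\frac12\frac d{dt}\|f\|_2^2&=-\|\nabla f\|_2^2+\frac N\alpha\int(1+f)\nabla f\cdot\nabla\K f\,dw\\
&\leq-\Big(1-\frac1{\alpha(N+1)}-C\|f\|_\infty\Big)\|\nabla f\|_2^2.
\end{aligned}
\end{equation}
Here $1-\frac1{\alpha(N+1)}=\frac\omega{2(N+1)}>0$. On $\mathcal C$, interpolation gives $\|f\|_\infty\leq C\|f\|_2^{1/2}$. As long as $\|f\|_2$ is small, it follows that
\begin{equation*}
\frac d{dt}\|f\|_2^2\leq-2\big(\omega-C\|f\|_2^{1/2}\big)\|f\|_2^2.
\end{equation*}
Take $\epsilon$ in Step 1 with $C\epsilon^{1/2}\leq\omega/2$. Then $\|f(t)\|_2\leq\epsilon e^{-\omega(t-t_1)/2}$ for $t\geq t_1$. So $\|f\|_2^{1/2}$ has a bounded time integral, and the same inequality gives $\|f(t)\|_2\leq Ce^{-\omega t}$ for $t\geq1$.

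\emph{Step 3. Higher norms.}
The operator $\K$ gains $N\geq2$ derivatives. Thus $f\mapsto\dv(\rho\nabla\K f)$ is bounded on every $H^j$, uniformly for $\rho\in\mathcal C$. Viewing \eqref{feq} as a linear equation for $f$, we get $\|f(t+1)\|_{H^j}\leq C\|f(t)\|_2$ for $t\geq1$ from Duhamel's formula. Sobolev embedding completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{center}, the solution stays centered. If $\alpha>\frac12$, then \eqref{cap1} shows that it is $(\theta,\delta)$-spread on $[0,T)$, where $\theta<\alpha$ and $\delta$ depend only on $\alpha$. If $\alpha=\frac12$, then Theorem \ref{repulsion} gives $\ell(\rho(t))\geq c\,\ell(\rho_0)$. By \eqref{cap2} the solution is again $(\theta,\delta)$-spread, where $\theta<\frac12$ and $\delta$ depend only on $N$ and $\ell(\rho_0)$. In both cases $T=\infty$ by Remark \ref{alphaone}, and Proposition \ref{relax} gives the decay.

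(ii) Since $\kappa>0$ and $|b(\mu_t)|\leq1$, \eqref{center} gives $T<\infty$ and $|b(\rho_0)|e^{\kappa T}\leq1$. By \eqref{lip}, $\mu_t$ has a weak limit $\mu_T$ as $t\uparrow T$.

Suppose that all atoms of $\mu_T$ have mass less than $\alpha$. Choose $0<\theta<\alpha$ larger than all these masses. We claim that the solution is $(\theta,\delta)$-spread on $[T-\delta,T)$ for some $\delta>0$. If not, there are $t_n\to T$, $v_n\to v$ and $\delta_n\to0$ with $\mu_{t_n}(D(v_n,\delta_n))>\theta$. Then $\mu_T(\{v\})\geq\theta$, which is impossible. The claim contradicts Remark \ref{alphaone}.

Hence $\mu_T$ has an atom of mass at least $\alpha$. This implies
\begin{equation*}
|b(\rho_0)|e^{\kappa T}=|b(\mu_T)|\geq\alpha-(1-\alpha).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Estimate \eqref{before} is the upper bound in Theorem \ref{repulsion}. Take $\nu=N$ if $N\geq3$, and $\nu=2/(1+\epsilon)$ if $N=2$. The lower bound in that theorem gives $\ell(\rho(t))\geq c(N,\nu)$ for $t\geq t_0:=\frac N\nu T_*$. By \eqref{cap2}, the solution is $(\theta,\delta)$-spread on $[t_0,\infty)$, where $\theta<\frac12$ and $\delta$ depend only on $N$ and $\nu$. Proposition \ref{relax} gives \eqref{after}.
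\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient}]
(i) By \eqref{center}, an ancient solution has $b(\mu_t)=e^{\kappa t}b_0$ for some $b_0\in\R^{N+1}$. We show that each $b_0$ occurs exactly once. If $b_0=0$, apply Theorem \ref{main}(i) from an initial time tending to $-\infty$. Its constant does not depend on the data, so $\rho\equiv1$.

Let $b_0\neq0$, and choose $t_0$ with $e^{\kappa t_0}|b_0|\leq\alpha-\frac12$. By \eqref{cap1}, every solution with center of mass $e^{\kappa t}b_0$ is $(\theta,\delta)$-spread for $t\leq t_0$, where $\theta<\alpha$ and $\delta$ depend only on $\alpha$. It therefore exists up to time $t_0$, and Theorem \ref{regularity} applies to it.

For existence, start at time $-n$, with $n$ large, from the density $1+(N+1)e^{-\kappa n}b_0\cdot\xi$. These solutions are bounded in every $C^k$ on $[-n+1,t_0]$, uniformly in $n$. A subsequence converges to an ancient solution with the required center of mass.

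For uniqueness, note that any such ancient solution is bounded in every $C^k$ on $(-\infty,t_0]$. If $t_n\to-\infty$, a subsequence of $\rho(\cdot+t_n)$ converges to a centered ancient solution, which must be $1$. Hence $\rho(t)\to1$ smoothly as $t\to-\infty$. Let $\rho_i=1+f_i$, $i=1,2$, be two ancient solutions with the same $b_0$. Their difference $g$ is orthogonal to $\mathcal H_0\oplus\mathcal H_1$ and solves
\begin{equation*}
\partial_tg=\Delta g-\frac N\alpha\dv\big(\nabla\K g+g\nabla\K f_1+f_2\nabla\K g\big).
\end{equation*}
As in \eqref{energy}, $\|g\|_2$ is nonincreasing while $\|f_1\|_\infty+\|f_2\|_\infty$ is small. Since $g\to0$ as $t\to-\infty$, we get $g=0$ for very negative times, and then for all times by Lemma \ref{local}(i).

Uniqueness implies invariance under the orthogonal maps which fix $b_0$. Rotations and time translations act transitively on the nonzero vectors $b_0$. Blow-up follows from Theorem \ref{main}(ii).

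(ii) A solution defined for all $t\in\R$ is centered by \eqref{center}. Suppose that $\ell(\rho(t_n))\geq c>0$ along some sequence $t_n\to-\infty$. Theorem \ref{endpoint}, applied from the times $t_n$, then gives $\rho\equiv1$. This proves the last assertion.

For existence, take smooth even initial densities which are axially symmetric about $v$ and converge to $\frac12(\delta_v+\delta_{-v})$. Each of the corresponding solutions $\rho_n$ tends to the uniform density, for which $\ell=\frac N{N+1}>\frac12$. So for large $n$ there is $t_n$ with $\ell(\rho_n(t_n))=\frac12$, and $t_n\to\infty$ by Theorem \ref{repulsion}. The same theorem gives
\begin{equation*}
\ell(\rho_n(t_n+t))\geq c\min\{1,e^{Nt}\},\qquad t\geq-t_n.
\end{equation*}
Here we use its upper bound for $t\leq0$ and its lower bound for $t\geq0$. By \eqref{cap2} and Theorem \ref{regularity}, a subsequence of $\rho_n(t_n+\cdot)$ converges smoothly on compact time intervals. The limit $\rho$ is an even, axially symmetric solution on $\R$ with $\ell(\rho(0))=\frac12$.

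This solution is nonconstant, so all its weak limits as $t\to-\infty$ are antipodal pairs. The only such pair with the given symmetry is $\frac12(\delta_v+\delta_{-v})$. Finally, $\rho(t)\to1$ as $t\to\infty$ by Theorem \ref{main}(i).
\end{proof}

\appendix

\section{Optimality of $\alpha=\frac12$}\label{sec:opt}

\begin{proposition}\label{optimal}
Let $N\geq2$ and $0<\alpha<\frac12$. There are $\ell_*>0$ and $C$, depending only on $N$ and $\alpha$, such that every centered solution with $\ell(\rho_0)\leq\ell_*$ blows up at a time $T\leq C\ell(\rho_0)$.
\end{proposition}

\begin{proof}
Take the admissible function $\varphi(x)=\frac12(3x-x^3)$, and put $\gamma=N(\frac1{2\alpha}-1)>0$. We have $\varphi'\geq0$ and $1-x\varphi\leq1-x^2\leq2\psi$. Lemma \ref{ode} therefore gives
\begin{equation*}
L'\leq-\gamma+C_2L
\end{equation*}
with $C_2=C_2(N,\alpha)$. Let $\ell_*=\gamma/(2C_2)$. By \eqref{compare}, $L(0)\leq\ell(\rho_0)\leq\ell_*$, and so $L'\leq-\gamma/2$ almost everywhere on $(0,T)$. Since $L>0$, it follows that $T\leq2\ell(\rho_0)/\gamma$.
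\end{proof}

\end{document}
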